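\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Optimal Condition for Condensation of Inclusion Processes]{The Optimal Condition for Condensation of Non-Reversible Inclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inclusion process with $N$ particles on a finite set $S$ and diffusion parameter $d_N\to0$. For positive jump rates, Kim and Seo proved that the invariant measure condenses on single sites if $d_NN^{|S|+2}(\log N)^{|S|-3}\to0$. They conjectured that $d_N\log N\to0$ suffices, as it does in the reversible case. We show that this conjecture is true if and only if $|S|\le3$, and we find the condition that replaces it: for $|S|\ge4$, condensation occurs for all positive rates \textit{if and only if} $d_N=o((\log N)^2/N)$. Positivity can be weakened to completeness of the underlying undirected graph. On an arbitrary graph, exponential decay of $d_N$ at a large enough rate suffices, and exponential decay can be necessary when just one edge is missing. As applications, we bound the nucleation time and describe the movement of the condensate without irreducibility assumptions on the limiting chain.
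\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many particle systems with attractive interactions, almost all the mass gathers at one site, and the resulting condensate moves on a long time scale. This article concerns the \textit{inclusion process}, in which a particle at $x$ jumps to $y$ at rate $(d_N+\eta_y)r(x,y)$. Here $\eta_y$ is the number of particles at $y$, $N$ is the total number of particles, and $d_N\to0$. We ask how small $d_N$ must be for a condensate to form.

\subsection{Condensation of inclusion processes}

If the random walk with rates $r$ is reversible or has uniform invariant measure, the inclusion process has an invariant measure of product form. Using this formula, Grosskinsky, Redig, and Vafayi \cite{GRV11} and Bianchi, Dommers, and Giardin\`a \cite{BDG} established condensation, the relevant condition being $d_N\log N\to0$. The metastable behavior of the reversible model is now well understood \cite{BDG,GRV13,Kim2,Kim3}, and recent works treat reversible models on growing or infinite graphs \cite{KL,KLee}.

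For general rates there is no such formula. To our knowledge, the best result is that of Kim and Seo \cite{KS}, who proved condensation for positive rates when $d_NN^{|S|+2}(\log N)^{|S|-3}\to0$. They conjectured that $d_N\log N\to0$ is enough, and they left open whether condensation occurs when some rates vanish.

\textbf{\textit{Our first contribution is to determine the optimal condition for positive rates.}} The conjecture holds on at most three sites. On four or more sites it is false, and the optimal condition is $d_N=o((\log N)^2/N)$, whatever the number of sites. In the counterexample, two sites simultaneously carry a positive fraction of the particles.

\textbf{\textit{Our second contribution concerns vanishing rates.}} The same condition suffices if every two sites communicate in at least one direction. If a single pair does not, condensation may fail unless $d_N$ is exponentially small. We show that the exponential order is the right one for general graphs.

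\textbf{\textit{Our third contribution is to describe the metastable behavior in the enlarged regime}}, including the case in which the limiting chain has several recurrent classes.

\subsubsection*{Main difficulty: protected coexistence}

The following heuristic explains the scale $(\log N)^2/N$. Two sites joined by symmetric rates can share the particles for a time of order one. Meanwhile, particles are sent to the empty sites at a rate of order $Nd_N$. In a non-reversible system, such a particle may start an avalanche that carries mass from the larger cluster to the smaller one. For the clusters to merge within time $t$, the system has to avoid avalanches, at cost $e^{-cNd_Nt}$, and to fluctuate quickly, at cost $e^{-c/t}$. Optimizing in $t$ gives a lifetime $e^{c\sqrt{Nd_N}}$. Creating the two clusters costs only a power of $N$, so the two effects balance when $\sqrt{Nd_N}$ is of order $\log N$.

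\subsection{Zero-sum games}

To leading order, the particle densities follow the antisymmetric Lotka--Volterra equation, which is the replicator equation of a zero-sum game. The relative entropy with respect to an optimal strategy is a Lyapunov function for this equation \cite{AL}. Knebel, Weber, Kr\"uger, and Frey \cite{KWKF} combined this fact with Tucker's theorem to explain the multiple condensates found in \cite{VWKE} for fixed $d_N$. A discrete logarithmic test function of the same kind appears in \cite[Lemma 7.10]{KS}. Our upper bound starts from these ideas, and the new step is a bound on the Laplace transform of the absorption time that is uniform in $N$. In evolutionary language, condensation is the validity of the small mutation approximation of \cite{FI}, whose dependence on the population size was studied for imitation processes in \cite{WGWT}.

\section{Condensation of Inclusion Processes}

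In this section, we define the model and recall the results of \cite{KS}. Statement numbers refer to the arXiv version of that paper.

\subsection{Inclusion processes}

Let $S$ be a set with $\kappa\ge2$ elements, and let $r:S\times S\to[0,\infty)$ be the rates of an irreducible random walk, with $r(x,x)=0$. Put
\[
\cH_N=\Big\{\eta\in\{0,1,2,\dots\}^S:\sum_{x\in S}\eta_x=N\Big\}\;,
\]
and let $\sigma^{x,y}\eta$ be the result of moving one particle of $\eta$ from $x$ to $y$. We write $\nabla_{x,y}f(\eta)=f(\sigma^{x,y}\eta)-f(\eta)$.

\begin{defn}[Inclusion process]
Fix positive numbers $d_N\to0$. The inclusion process $\eta_N(\cdot)$ is the Markov chain on $\cH_N$ with generator $\cL_N=\cL^0+d_N\cL^1$, where
\[
\cL^0f=\sum_{x,y\in S}r(x,y)\,\eta_x\eta_y\nabla_{x,y}f\;,\qquad
\cL^1f=\sum_{x,y\in S}r(x,y)\,\eta_x\nabla_{x,y}f\;.
\]
\end{defn}

Let $\mathbf r_N$, $\lambda_N$, and $\mu_N$ denote its jump rates, holding rates, and invariant probability measure. We often use stationarity in the two forms
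\begin{equation}\label{stat}
\mu_N[\cL_Nf]=0\qquad\text{and}\qquad\mu_N(\eta)\,\mathbf r_N(\eta,\zeta)\le\mu_N(\zeta)\lambda_N(\zeta)\;.
\end{equation}

\begin{defn}[Condensation]
Let $\xi_N^x$ be the configuration with $N$ particles at $x$, and let $\cE_N=\{\xi_N^x:x\in S\}$. \textit{Condensation} occurs if $\mu_N(\cE_N)\to1$. In that case, we put $S_\star=\{x:\limsup_N\mu_N(\xi_N^x)>0\}$.
\end{defn}

\begin{notation}
We write $A(x,y)=r(x,y)-r(y,x)$, and $x\sim y$ if $r(x,y)+r(y,x)>0$. The hitting time of $\cE_N$ is $\tau$. Expectations for the chains generated by $\cL_N$ and $\cL^0$ are $\E_\eta$ and $\E^0_\eta$. The positive constants $c,C$ depend only on $r$ and may change from line to line. All estimates are asserted for sufficiently large $N$. In the proofs, we abbreviate $d=d_N$.
\end{notation}

\subsection{Known results}

We consider two conditions on the rates, the second being weaker than the first.

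\medskip
\noindent\textbf{(UP)} The rates are \textit{uniformly positive}: $r(x,y)>0$ whenever $x\ne y$.

\noindent\textbf{(CG)} The rates define a \textit{complete graph}: $x\sim y$ whenever $x\ne y$.
\medskip

By \cite[Theorem 3.15]{KS}, condensation occurs under \textbf{(UP)} if $d_NN^{\kappa+2}(\log N)^{\kappa-3}\to0$. The conjecture that $d_N\log N\to0$ suffices is \cite[Remark 3.16]{KS}.

The \textit{trace} of $\eta_N(\cdot)$ on a set is the Markov chain obtained by deleting the time spent outside that set. Its invariant measure is $\mu_N$ conditioned on the set \cite[Section 6]{BL}. Let $Z(\cdot)$ be the Markov chain on $S$ with rates $b(x,y)=\max\{A(x,y),0\}$, and identify $\xi_N^x$ with $x$. By \cite[Proposition 4.4(2)]{KS}, applied to the whole set $S$, if $d_N\log N\to0$ then the trace on $\cE_N$ jumps from $x$ to $y$ at rate
\begin{equation}\label{trace}
Nd_N\,b(x,y)+d_N\,r(x,y)\one\{A(x,y)=0\}+O\big(Nd_N(d_N\log N+q^N)\big)
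\end{equation}
for some $q\in(0,1)$. In particular, every limit point of $\mu_N(\,\cdot\,|\,\cE_N)$ is then invariant for $Z(\cdot)$. We use \eqref{trace} only for Theorems \ref{topen} and \ref{tmeta}.

\section{Main Results}

\subsection{Main result 1: the optimal condition for condensation}

\begin{thm}\label{tmain}
Fix $S$ and the sequence $(d_N)$. The following are equivalent.
\begin{enumerate}
\item Condensation occurs for every $r$ satisfying \textbf{\textup{(UP)}}.
\item Condensation occurs for every irreducible $r$ satisfying \textbf{\textup{(CG)}}.
\item Either $\kappa\le3$ and $d_N\log N\to0$, or $\kappa\ge4$ and
\begin{equation}\label{opt}
\lim_{N\to\infty}\frac{Nd_N}{(\log N)^2}=0\;.
\end{equation}
\end{enumerate}
\end{thm}

This is a consequence of three quantitative statements.

\begin{thm}\label{tupper}
Under \textbf{\textup{(CG)}}, we have
\[
1-\mu_N(\cE_N)\le Cd_N(\log N)\,e^{C\sqrt{Nd_N}}\qquad\text{and}\qquad\max_{\eta\in\cH_N}\E_\eta[\tau]\le Ce^{C\sqrt{Nd_N}}\;.
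\]
\end{thm}

\begin{rem}
If $Nd_N$ is bounded, complete nucleation thus takes time $O(1)$. Under \textbf{(UP)} and $d_N=o((\log N)^2/N^2)$, \cite[Theorem 3.18]{KS} gives the bound $O(N)$ for the time until some site has at most $\delta\log N$ particles, and the order $O(\log N)$ was expected there.
\end{rem}

\begin{thm}\label{tsmall}
Assume \textbf{\textup{(CG)}} and $d_N\log N\to0$. If the directed graph $\{(x,y):A(x,y)>0\}$ has no directed cycle, or if $\kappa\le3$, then $1-\mu_N(\cE_N)\le Cd_N\log N$.
\end{thm}

For the counterexample, let $S=\{1,\dots,\kappa\}$ with $\kappa\ge4$. For $\varepsilon\in[0,1]$, define
\begin{equation}\label{example}
\begin{gathered}
r_\varepsilon(1,2)=r_\varepsilon(2,1)=\varepsilon\;,\\
r_\varepsilon(1,3)=r_\varepsilon(2,y)=7\;,\qquad r_\varepsilon(3,2)=r_\varepsilon(y,1)=8\qquad\text{for }y\ge4\;,
\end{gathered}
\end{equation}
and let all other rates between distinct sites be $1$. Condition \textbf{(UP)} holds when $\varepsilon>0$.

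\begin{thm}\label{tlower}
Let $\kappa\ge4$ and $a>0$. There exists $\varepsilon\in(0,1]$ such that, for the rates $r_\varepsilon$ and all large $N$ with $Nd_N\ge a(\log N)^2$,
\[
\mu_N(\cE_N)\le\mu_N\big(\eta_1\eta_2\le N^2/100\big)\le C/N\;.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{tmain}]
Under \eqref{opt}, the first bound of Theorem \ref{tupper} is at most $N^{-1+o(1)}$. Together with Theorem \ref{tsmall}, this shows that (3) implies (2), and (2) clearly implies (1). Now assume (1). If $\kappa\ge4$, then \eqref{opt} follows from Theorem \ref{tlower}. If $\kappa\le3$, take all rates equal to $1$. By detailed balance, $\mu_N$ is then proportional to
\begin{equation}\label{product}
\pi(\eta)=\prod_{x\in S}w(\eta_x)\;,\qquad w(k)=\frac{d(d+1)\cdots(d+k-1)}{k!}\;,\quad w(0)=1\;.
\end{equation}
Since $\sum_kw(k)t^k=(1-t)^{-d}$, we get $\mu_N(\cE_N)=\prod_{j=1}^{N-1}\frac{j+d}{j+\kappa d}\le e^{-cd\log N}$. Hence $d_N\log N\to0$.
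\end{proof}

The example \eqref{example} uses the exact equality $r(1,2)=r(2,1)$. The failure of the conjecture does not depend on such a coincidence.

\begin{thm}\label{topen}
For $\kappa\ge5$, there is a non-empty open set of rates satisfying \textbf{\textup{(UP)}} for which $\mu_N(\cE_N)\to0$ whenever $d_N\ge N^{-1/4}$ and $d_N\log N\to0$.
\end{thm}

\subsection{Main result 2: inclusion processes on general graphs}

Without \textbf{(CG)}, a polynomial condition on $d_N$ still prevents neighboring sites from being occupied together, but it no longer produces a single condensate. Note that the rates $r_0$ in \eqref{example} violate \textbf{(CG)} only at the pair $\{1,2\}$.

\begin{thm}\label{tgeneral}
\leavevmode
\begin{enumerate}
\item For every irreducible $r$, we have $\mu_N(\eta_x\eta_y>0\text{ for some }x\sim y)\le CNd_N$.
\item For every irreducible $r$, we have $1-\mu_N(\cE_N)\le d_Ne^{CN}$.
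\item For the rates $r_0$, there is $c>0$ such that $\mu_N(\eta_1\eta_2\le N^2/100)\to0$ whenever $d_N\ge e^{-cN}$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{tmain} concerns all rates at once. Particular rates may condense under a weaker condition, as in Theorem \ref{tsmall}, and we do not classify them. We also do not determine the best constants in the exponents of parts (2) and (3) above. By Theorem \ref{tlower}, the sufficient condition $Nd_N\to0$ given by part (1) is optimal up to a factor $(\log N)^2$.
\end{rem}

\subsection{Main result 3: movement of the condensate}

Following \cite[Definition 3.2]{KS}, we say that the movement of the condensate is \textit{described by $Z(\cdot)$ with scale $\theta_N$} if two conditions hold for each starting point $\xi_N^x$, $x\in S_\star$. First, the trace on $\{\xi_N^y:y\in S_\star\}$, accelerated by $\theta_N$, converges in law to $Z(\cdot)$. Second, for each $T>0$, the expected time spent outside this set during $[0,T\theta_N]$ is $o(\theta_N)$.

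Let $S_1,\dots,S_\ell$ be the recurrent classes of $Z(\cdot)$, with invariant laws $\nu_1,\dots,\nu_\ell$. Let $h_j(y)$ be the probability that $Z(\cdot)$, started from $y$, reaches $S_j$. For $i\ne j$, put
\[
\varrho(i,j)=\sum_{x\in S_i}\nu_i(x)\sum_{y:\,A(x,y)=0}r(x,y)h_j(y)\;.
\]
Since $A$ vanishes on $S_i\times S_j$, these rates are positive under \textbf{(CG)}. Let $\omega$ be their unique invariant law on $\{1,\dots,\ell\}$.

\begin{thm}\label{tmeta}
Assume \textbf{\textup{(CG)}} and condition (3) of Theorem \ref{tmain}.
\begin{enumerate}
\item The set $S_\star$ is a union of recurrent classes, and the movement of the condensate is described by $Z(\cdot)$ with scale $1/(Nd_N)$.
\item If $\ell=1$ or $Nd_N\log N\to0$, then $\mu_N(\xi_N^x)\to\sum_i\omega_i\nu_i(x)$ for all $x\in S$. In particular, $S_\star=S_1\cup\dots\cup S_\ell$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) verifies \cite[Conjecture 3.4]{KS} in this regime. That conjecture presupposes condensation, so by Theorem \ref{tlower} it cannot hold under $d_N\log N\to0$ alone. Given condensation, the case $\ell=1$ of Theorem \ref{tmeta} is \cite[Theorems 3.10 and 3.13]{KS}.

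Part (2) also disproves \cite[Conjecture 3.6]{KS}. That conjecture asserts that, if $r$ is symmetric on $S_\star$, the condensate moves on $S_\star$ with rates $r$ at scale $1/d_N$. Take $S=\{1,2,3\}$, $r(2,3)=2$, all other rates $1$, and $d_N=N^{-2}$. Then $S_\star=\{1,3\}$ and the limiting weights are $1/3$ and $2/3$, whereas the conjecture would make them equal.
\end{rem}

\section{Hitting Time of the Condensed States: General Results}

Here $r$ is any irreducible rate. Put $\Lambda=\max_x\sum_yr(x,y)$ and $\alpha=\Lambda Nd$. We construct $\eta_N(\cdot)$ with a Poisson clock of rate $\alpha$. Between rings, the process evolves according to $\cL^0$. At a ring, it moves to $\sigma^{x,y}\eta$ with probability $\eta_xr(x,y)/(\Lambda N)$, and it stays put with the remaining probability. Under $\cL^0$, empty sites remain empty.

\begin{lem}\label{ltube}
If $x\sim y$ and $\zeta=\sigma^{x,y}\xi_N^x$, then $\E_\zeta^0[\tau]\le C(\log N)/N$.
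\end{lem}

\begin{proof}
The jump chain of $\eta_y$ is a nearest-neighbor walk with constant transition probabilities, started at $1$ and stopped at $0$ and $N$. Its expected number of visits to any $k\in\{1,\dots,N-1\}$ is bounded by a constant. For a biased walk this follows from transience, and for the symmetric walk the expectation is $2(N-k)/N$. The mean holding time at $k$ is at most $C/(k(N-k))$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lem}\label{lrenewal}
Let $M=\max_\eta\E_\eta[\tau]$ and $\varphi(\eta)=\E_\eta^0[e^{-\alpha\tau}]$. Then
\[
(1+\alpha M)\min_\eta\varphi(\eta)\le1\qquad\text{and}\qquad1-\mu_N(\cE_N)\le Cd(\log N)(1+\alpha M)\;.
\]
\end{lem}

\begin{proof}
Write $u(\eta)=\E_\eta[\tau]$. The first ring precedes $\tau$ with probability $1-\varphi(\eta)$, and the minimum of these two times has mean $(1-\varphi(\eta))/\alpha$. By the Markov property,
\begin{equation}\label{renewal}
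\alpha u(\eta)\le(1-\varphi(\eta))(1+\alpha M)\;.
\end{equation}
Maximizing over $\eta$ gives the first claim. Next, $\cL_Nu=-1$ outside $\cE_N$, so \eqref{stat} yields
\[
1-\mu_N(\cE_N)=Nd\sum_{x,y}\mu_N(\xi_N^x)\,r(x,y)\,u(\sigma^{x,y}\xi_N^x)\le\alpha\max_{x\sim y}u(\sigma^{x,y}\xi_N^x)\;.
\]
The second claim follows from \eqref{renewal}, the bound $1-\varphi(\zeta)\le\alpha\E_\zeta^0[\tau]$, and Lemma \ref{ltube}.
\end{proof}

\section{Condensation under Condition \textbf{(CG)}}

We assume \textbf{(CG)} and prove Theorem \ref{tupper}. For $R\subseteq S$ with $|R|\ge2$, let $\mathcal R_N^R$ be the set of configurations whose set of occupied sites is exactly $R$, and let $\tau_R$ be the exit time from this set.

\begin{prop}\label{plaplace}
There is $c_1>0$ such that, for all such $R$, all $\eta\in\mathcal R_N^R$, and $0<\theta\le\sqrt N$,
\[
\E_\eta^0\big[e^{-c_1\theta^2\tau_R}\big]\ge1/\cosh\theta\;.
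\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{tupper}]
Define $\theta$ by $c_1\theta^2=\alpha$. Since $d\to0$, we have $\theta\le\sqrt N$ for large $N$. Under $\cL^0$, one site becomes permanently empty at time $\tau_R$. Applying the proposition at most $\kappa$ times, with the strong Markov property, gives $\varphi\ge(\cosh\theta)^{-\kappa}\ge1/\cosh(\kappa\theta)$. Thus $1+\alpha M\le\cosh(\kappa\theta)$ by Lemma \ref{lrenewal}, and the same lemma gives the bound on $\mu_N$. The bound on $M$ follows from $\cosh t-1\le t^2e^t$.
\end{proof}

\subsection{Construction of a test function}

Fix $R$. By Tucker's theorem (Lemma \ref{ltucker}), there is a probability vector $p$ on $R$, with support $P$, such that the numbers $g_y=\sum_{x\in R}p_xA(x,y)$ satisfy
\begin{equation}\label{tucker}
g_y=0\quad\text{for }y\in P\;,\qquad g_y>0\quad\text{for }y\in R\setminus P\;.
\end{equation}
The first condition says that the flow $p_xp_yr(x,y)$ on $P$ is divergence free. By \textbf{(CG)}, this flow crosses each cut of $P$ in at least one direction, and hence in both. Therefore $r$ restricted to $P$ is irreducible.

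Define
\[
\Pi(\eta)=\prod_{x\in P}\Big(\frac{\eta_x}{Np_x}\Big)^{p_x/(2\kappa)}\;,\qquad G=1-\Pi\;.
\]
The arithmetic--geometric mean inequality shows that $0\le G\le1$. We measure the upward fluctuations of $G$ by
\[
Q=\sum_{x,y}r(x,y)\,\eta_x\eta_y\,\big(\max\{\nabla_{x,y}G,0\}\big)^2\;.
\]

\begin{lem}\label{ltest}
At each $\eta\in\mathcal R_N^R$ we have $\cL^0G\ge c$. Moreover, at least one of the inequalities $\cL^0G\ge c\sqrt{NG}$ and $Q\ge cG$ holds.
\end{lem}

\begin{proof}
Put $m=\sum_{y\in R\setminus P}\eta_y$ and $s_x=Np_x/\eta_x$ for $x\in P$. Let $s_*=\max_Ps_x$ and $\rho=s_*/\min_Ps_x$. We have
\begin{equation}\label{harm}
\sum_{x\in P}\frac{p_x}{s_x}=1-\frac mN\;,\qquad s_*\ge1\;,\qquad\Pi\ge s_*^{-1/(2\kappa)}\;.
\end{equation}

\noindent\textbf{(Step 1: the drift)} By the arithmetic--geometric mean inequality,
\[
\frac{\Pi(\sigma^{x,y}\eta)}{\Pi(\eta)}\le1+\frac{p_x}\kappa\Big(\sqrt{1-1/\eta_x}-1\Big)+\frac{p_y}\kappa\Big(\sqrt{1+1/\eta_y}-1\Big)
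\]
for distinct $x,y\in R$. Since $\sqrt{1+t}\le1+t/2-t^2/12$ on $[-1,1]$, we obtain
\begin{equation}\label{incr}
\nabla_{x,y}G\ge\frac{\Pi}{2\kappa}\Big(\frac{p_x}{\eta_x}-\frac{p_y}{\eta_y}\Big)+\frac{\Pi}{12\kappa}\Big(\frac{p_x}{\eta_x^2}+\frac{p_y}{\eta_y^2}\Big)\;.
\end{equation}
Multiply by $r(x,y)\eta_x\eta_y$ and sum. By \eqref{tucker} and \textbf{(CG)},
\begin{align*}
\cL^0G&\ge\frac\Pi{2\kappa}\sum_{y\in R}g_y\eta_y+\frac\Pi{12\kappa}\sum_{x,y\in R}\{r(x,y)+r(y,x)\}\frac{p_x\eta_y}{\eta_x}\\
&\ge c\,\Pi\Big(m+\sum_{x\in P}s_x-1\Big)\;.
\end{align*}
If $m\ge1$, the last bracket is at least $(m+s_*)/2$. If $m=0$, then $P=R$ has at least two elements, and since $s_x\ge p_x$ the bracket is at least $s_*-1+\min_Pp\ge s_*\min_Pp$. As $\Pi\ge s_*^{-1/2}$, in both cases
\[
\cL^0G\ge c\,(m+s_*)/\sqrt{s_*}\ge c\sqrt{m+1}\;.
\]
This proves the first claim, and also the second one when $m\ge NG/8$.

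\medskip
\noindent\textbf{(Step 2: the fluctuations)} Suppose that $m<NG/8$. By \eqref{harm} and symmetrization,
\[
\Big(1-\frac mN\Big)\sum_{x\in P}p_xs_x=\sum_{x,y\in P}p_xp_y\frac{s_x}{s_y}\le1+\frac\rho2\Big(1-\frac1\rho\Big)^2\;.
\]
Hence Jensen's inequality gives
\[
G\le-\log\Pi\le\log\sum_{x\in P}p_xs_x\le\frac\rho2\Big(1-\frac1\rho\Big)^2+\frac{2m}N\;.
\]
For $\rho\le2$ this implies $(1-1/\rho)^2\ge G/4$. For $\rho>2$ the same bound follows from $G\le1$. In particular, $\rho>1$.

Follow a self-avoiding path of positive rates in $P$ from a maximizer of $s$ to a minimizer. One of its steps $(x,y)$ satisfies $s_x/s_y\ge\rho^{1/\kappa}$. Keeping only this term of $Q$ and using \eqref{incr}, we get
\[
Q\ge c\,\Pi^2\,\frac{(s_x-s_y)^2}{s_xs_y}\ge c\,\Pi^2\rho^{1/\kappa}\big(1-\rho^{-1/\kappa}\big)^2\;.
\]
By \eqref{harm} we have $\min_Ps_x\le2$, so $s_*\le2\rho$ and $\Pi^2\rho^{1/\kappa}\ge1/2$. Finally, $1-\rho^{-1/\kappa}\ge(1-1/\rho)/\kappa$. Therefore $Q\ge cG$.
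\end{proof}

\subsection{Proof of Proposition \ref{plaplace}}

\begin{proof}
Let $\phi(t)=\cosh(\theta\sqrt t)=\sum_{j\ge0}\theta^{2j}t^j/(2j)!$ and $F=\phi(G)$. All derivatives of $\phi$ are non-negative on $[0,1]$, and
\[
\phi'(t)\ge\frac{\theta^2}2\;,\qquad\sqrt t\,\phi'(t)=\frac\theta2\sinh(\theta\sqrt t)\;,\qquad2\phi'(t)+4t\phi''(t)=\theta^2\phi(t)\;.
\]
We use convexity for the downward jumps of $G$ and Taylor's formula for the upward jumps. This gives, on $\mathcal R_N^R$,
\[
\cL^0F\ge\phi'(G)\,\cL^0G+\tfrac12\phi''(G)\,Q\;.
\]
Now apply Lemma \ref{ltest}. If $Q\ge cG$, the right-hand side is at least $c\{\phi'(G)+G\phi''(G)\}\ge c\theta^2F$. Otherwise it is at least
\[
c\,\phi'(G)\big(1+\sqrt{NG}\big)\ge c\big\{\theta^2+\theta\sqrt N\sinh(\theta\sqrt G)\big\}\ge c\theta^2F\;,
\]
because $\theta\le\sqrt N$ and $1+\sinh t\ge\cosh t$ for $t\ge0$. Thus $\cL^0F\ge c_1\theta^2F$ on $\mathcal R_N^R$, where $c_1>0$ can be taken to be the same for the finitely many sets $R$. Under $\cL^0$, the process $e^{-c_1\theta^2t}F(\eta(t))$ stopped at $\tau_R$ is therefore a bounded submartingale. Since $1\le F\le\cosh\theta$, optional stopping completes the proof.
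\end{proof}

\section{Condensation for Acyclic Drifts and for Three Sites}

We prove Theorem \ref{tsmall}, assuming \textbf{(CG)} and $d\log N\to0$. The proof refines two devices of \cite[Section 7]{KS}: the balance of stationary fluxes, and a maximum principle for $\mu_N(\eta)\prod_x\eta_x$.

\begin{proof}[Proof of Theorem \ref{tsmall} in the acyclic case]
Label the sites $1,\dots,\kappa$ so that $r(x,y)\ge r(y,x)$ for $x<y$. By \textbf{(CG)}, $r(x,y)>0$ for $x<y$. Fix $j<\kappa$ and put $X=\eta_1+\dots+\eta_j$. On $\{X=k\}$ with $1\le k<N$, the rate $D$ at which $X$ decreases is at least $ck(N-k)$. The rate at which $X$ increases is at most $D+Cd(N-k)\le(1+Cd/k)D$.

Let $J_k$ be the stationary flux from $\{X=k\}$ to $\{X=k+1\}$, which equals the flux in the opposite direction. Then $J_0\le CNd$ and $J_k\le(1+Cd/k)J_{k-1}$, so $J_k\le CNd$ for all $k$. Consequently,
\[
\mu_N(0<X<N)\le\sum_{k=1}^{N-1}\frac{CJ_{k-1}}{k(N-k)}\le Cd\log N\;.
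\]
If $X\in\{0,N\}$ for every $j$, then $\eta\in\cE_N$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsmall} in the remaining case]
We may assume that $S=\{1,2,3\}$ and that $A(2,3)$, $A(3,1)$, $A(1,2)$ are positive. Let $p$ be the probability vector proportional to these three numbers, in this order. Then $\sum_xp_xA(x,y)=0$ for all $y$.

\medskip
\noindent\textbf{(Step 1: two occupied sites)} Jumps to an empty site have total stationary flux at most $\alpha$. By stationarity, the same is true of the jumps that lower the number of occupied sites. Hence the flux into $\mathcal T=\mathcal R_N^{\{x,y\}}$ is at most $2\alpha$. Since $A(x,y)\ne0$ and $d\to0$, the jumps between $x$ and $y$ are uniformly biased on $\mathcal T$. From any entrance point, the expected number of visits to $\eta\in\mathcal T$ before leaving $\mathcal T$ is therefore bounded, and each visit has mean duration at most $C/(\eta_x\eta_y)$. Thus
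\begin{equation}\label{tubemass}
\mu_N(\eta)\le\frac{CNd}{\eta_x\eta_y}\quad\text{for }\eta\in\mathcal T\;,\qquad\text{and}\qquad\mu_N(\mathcal T)\le Cd\log N\;.
\end{equation}

\noindent\textbf{(Step 2: three occupied sites)} Define $\mathbf m(\eta)=\mu_N(\eta)\eta_1\eta_2\eta_3$ on $\mathcal R_N^S$, and $\mathbf m(\eta)=d\,\mu_N(\eta)\eta_x\eta_y$ on $\mathcal R_N^{\{x,y\}}$. By \eqref{tubemass}, $\mathbf m\le CNd^2$ on the latter sets. Multiply the stationarity equation at $\eta\in\mathcal R_N^S$ by $\eta_1\eta_2\eta_3$. The inflow from $\sigma^{y,x}\eta$ becomes $r(x,y)\eta_x\eta_y\mathbf m(\sigma^{y,x}\eta)$, with an extra factor $1+d/(\eta_y-1)$ if $\eta_y\ge2$. It follows that $\mathcal M\mathbf m\ge0$ on $\mathcal R_N^S$, where
\[
\mathcal Mf(\eta)=\sum_{x,y}r(x,y)\,\eta_x\Big\{\Big(\eta_y+d+\frac{2d}{\eta_y}\Big)f(\sigma^{y,x}\eta)-(\eta_y+d)f(\eta)\Big\}\;.
\]

We construct a strict supersolution. Let $\Phi(\eta)=\sum_xp_x\sum_{j=1}^{\eta_x}(j-1/2)^{-1}$. On $\mathcal R_N^S$, we have
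\[
\nabla_{y,x}\Phi\le\frac{p_x}{\eta_x}-\frac{p_y}{\eta_y}-\frac13\Big(\frac{p_x}{\eta_x^2}+\frac{p_y}{\eta_y^2}\Big)\;,\qquad|\nabla_{y,x}\Phi|\le\frac1{\eta_x}+\frac2{\eta_y}\;.
\]
With $W=\sum_{x\ne y}\eta_x/\eta_y\ge1$, the choice of $p$ gives
\[
\sum_{x,y}r(x,y)\eta_x\eta_y\nabla_{y,x}\Phi\le-cW\;,\qquad\sum_{x\ne y}\big\{\eta_x\eta_y(\nabla_{y,x}\Phi)^2+\eta_x|\nabla_{y,x}\Phi|\big\}\le CW\;.
\]
Let $f=e^{Kd\Phi}$ with $1\le K\le1/d$. Expanding the exponential yields
\[
\mathcal Mf\le dWf\,(-cK+CK^2d+C)\;.
\]
We fix $K$ so large that this is negative for all large $N$. If $\mathbf m/f$ attained its maximum $t$ over $\cH_N\setminus\cE_N$ at some $\eta\in\mathcal R_N^S$, we would get $0\le\mathcal M\mathbf m(\eta)\le t\,\mathcal Mf(\eta)<0$. So the maximum is attained at a configuration with two occupied sites. Since $1\le f\le e^{Cd\log N}\le C$, we conclude that $\mathbf m\le CNd^2$ on $\mathcal R_N^S$ as well. Therefore
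\[
\mu_N(\mathcal R_N^S)\le Cd^2\sum_{\eta\in\mathcal R_N^S}\frac{\eta_1+\eta_2+\eta_3}{\eta_1\eta_2\eta_3}\le C(d\log N)^2\;.
\]
Together with \eqref{tubemass}, this proves the theorem.
\end{proof}

\section{Absence of Condensation}

In the first three subsections, $r=r_\varepsilon$ is given by \eqref{example}, and the constants $c,C$ depend only on $\kappa$. Write
\[
v=\eta_1\eta_2/N^2\;,\qquad m=N-\eta_1-\eta_2\;,\qquad\beta=\min\{Nd,\sqrt N\}\;.
\]

\begin{prop}\label{pcoex}
There is $c_0\in(0,1]$ such that, for all $\varepsilon\in[0,1]$ and $\theta\ge200$ with
\begin{equation}\label{theta}
\varepsilon\theta^2+d\theta\le c_0\beta\;,
\end{equation}
we have $\mu_N(v\le1/100)\le CN^8d^{-3}e^{-\theta/100}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tlower} and part (3) of Theorem \ref{tgeneral}]
Suppose that $Nd\ge a(\log N)^2$. Take $\theta=1200\log N$ and $0<\varepsilon\le\min\{1,c_0a/(2\cdot1200^2)\}$. For large $N$ we have $\beta\ge a(\log N)^2$ and $\beta/d\ge\sqrt N$, so \eqref{theta} holds. Since $d\ge1/N$, the proposition gives the bound $C/N$.

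For $\varepsilon=0$, take $\theta=c_0\beta/d$. If $e^{-c_0N/400}\le d\le N^{-1/2}$, then $\theta=c_0N$. If $d>N^{-1/2}$, then $\theta\ge c_0\sqrt N$. In both cases the bound tends to zero.
\end{proof}

\subsection{A corrector for the avalanches}

Call a jump between the sites $1$ and $2$ an \textit{exchange}. Exchanges have total rate at most $\varepsilon N^2$, and the other jumps have total rate at most $CN(m+d)$. Every jump changes $v$ by at most $1/N$. The rates were chosen so that $A(y,1)+A(y,2)=1$ for all $y\ge3$, which gives the identity $\cL^0v=(m-2\varepsilon)v$. A jump out of $i\in\{1,2\}$ lowers $v$ by at most $v/\eta_i$, so $\cL^1v\ge-Cv$. Hence
\begin{equation}\label{Lv}
\cL_Nv\ge(m-2\varepsilon-Cd)\,v\;.
\end{equation}

The positive drift in \eqref{Lv} is absent when $m=0$. To record the start of an avalanche, we define
\[
\psi=\chi(\eta_1/N)\gamma(\eta_3)+\chi(\eta_2/N)\gamma(\eta_4)\;,\qquad\chi(u)=\max\{u-0.9,0\}\;,\quad\gamma(k)=\frac k{k+1}\;.
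\]
Then $0\le\psi\le0.1$, and an exchange changes $\psi$ by at most $m/N$. We use the product rule $\cL_N(fg)=f\cL_Ng+g\cL_Nf+\Gamma(f,g)$, where
\[
\Gamma(f,g)=\sum_{x,y}r(x,y)\eta_x(d+\eta_y)\,\nabla_{x,y}f\,\nabla_{x,y}g\;.
\]

\begin{lem}\label{lcorr}
On $\{v\le1/50\}$, we have $\cL_N\psi\ge c\beta-C(m+d)$.
\end{lem}

\begin{proof}
Consider the first summand $\chi\gamma$ of $\psi$. Since $A(1,2)=0$, we have $|\cL_N\eta_1|\le CN(m+d)$, and the convexity of $\chi$ gives $\cL_N\chi\ge-C(m+d)$. Exchanges do not change $\gamma$, so $|\Gamma(\chi,\gamma)|\le C(m+d)$. Thus
\[
\cL_N(\chi\gamma)\ge\chi\,\cL_N\gamma-C(m+d)\;.
\]
Suppose that $\eta_1\ge0.9N$, and put $k=\eta_3$. Then $k$ increases at rate $(k+d)B$ and decreases at rate $kD$, where
\[
B\ge7\eta_1\ge6.3N\;,\qquad D\le\eta_1+8(N-\eta_1)+Cd\le1.8N\;.
\]
For $k=0$ we get $\cL_N\gamma=Bd/2\ge3Nd$. For $k\ge1$ we get
\[
\cL_N\gamma=\frac{(k+d)B}{(k+1)(k+2)}-\frac D{k+1}\ge\frac{B/3-D}{k+1}\ge\frac{0.3N}{m+1}\;.
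\]
The same estimates hold for the second summand. In particular, $\cL_N\psi\ge-C(m+d)$ everywhere. This proves the lemma when $m>\sqrt N$, because then $\beta\le m$. If $m\le\sqrt N$ and $v\le1/50$, then $\max\{\eta_1,\eta_2\}\ge0.95N$, and the corresponding term $\chi\cL_N\gamma$ is at least $c\beta$.
\end{proof}

\subsection{Two subsolutions}

For $\delta\in(0,1]$, put $U=e^{-\theta(v-1/100)}$ and
\[
H_1=v\,(1+\delta\psi)\;,\qquad H_2=1-U\,(2-\delta\psi)\;.
\]

\begin{lem}\label{lsub}
One can choose $\delta$ and $c_0$, depending only on $\kappa$, so that \eqref{theta} and $\theta\ge1$ imply
\[
\cL_NH_1\ge c\,dN^{-2}\ \text{ on }\{0<v\le\tfrac1{50}\}\;,\qquad\cL_NH_2\ge0\ \text{ on }\{\tfrac1{100}\le v\le\tfrac1{50}\}\;.
\]
\end{lem}

\begin{proof}
Until $\delta$ and $c_0$ are chosen, the constants do not depend on them. Let $0<v\le1/50$. A jump between $i\in\{1,2\}$ and a site $y\ge3$ has rate at most $C\eta_i(m+d)$ and changes $v$ by $\pm v/\eta_i$. Exchanges have total rate at most $4N^2v$, and they change $v$ and $\psi$ by at most $1/N$ and $m/N$. Hence $|\Gamma(v,\psi)|\le Cv(m+d)$. By \eqref{Lv} and Lemma \ref{lcorr},
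\begin{equation}\label{LH1}
\cL_NH_1\ge v\,\big\{m(1-C\delta)+c\delta\beta-C(\varepsilon+d)\big\}\;.
\end{equation}

Condition \eqref{theta} implies $\theta/N\le c_0\le1$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we get
\begin{align*}
\frac{\cL_NU}U&\le-\theta\,\cL_Nv+\frac{\theta^2}{N^2}\big\{\varepsilon N^2+CN(m+d)\big\}\\
&\le-\theta mv+Cc_0\theta m+C(\varepsilon\theta^2+d\theta)\;.
\end{align*}
Every jump changes $U$ by at most $2U\theta/N$, so $|\Gamma(U,\psi)|\le CU\theta(m+d)$. Since $1\le2-\delta\psi\le2$, Lemma \ref{lcorr} gives
\begin{equation}\label{LH2}
\cL_NH_2\ge U\,\big\{\theta m\,(v-Cc_0-C\delta)+c\delta\beta-C(\varepsilon\theta^2+d\theta)\big\}\;.
\end{equation}
With the constants of \eqref{LH1} and \eqref{LH2}, first choose $\delta$ so that $C\delta\le1/200$. Then choose $c_0$ so that $Cc_0\le\min\{1/200,c\delta/2\}$. Both claims follow from \eqref{theta}, since $\beta\ge d$ and $v\ge N^{-2}$.
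\end{proof}

\subsection{Proof of Proposition \ref{pcoex}}

\begin{proof}
Let $H=\max\{H_1,H_2\}\ge0$. At a point where $H=H_i$, we have $\cL_NH\ge\cL_NH_i$. On $\{v\le1/100\}$ we have $H_2<0$, so $H=H_1$. On $\{v>1/50\}$ we have $H_2\ge1-2e^{-2}>H_1$, so $H=H_2$. On $\{v=0\}$, the function $H$ takes its minimal value $0$. Lemma \ref{lsub} therefore gives
\[
\cL_NH\ge0\ \text{ on }\{v\le\tfrac1{50}\}\;,\qquad\cL_NH\ge c\,dN^{-2}\ \text{ on }\{0<v\le\tfrac1{100}\}\;.
\]
At a configuration with $v>1/50$ and at its neighbors, $U\le Ce^{-\theta/100}$. Thus $\cL_NH\ge-CN^2e^{-\theta/100}$ on $\{v>1/50\}$. From $\mu_N[\cL_NH]=0$ we deduce that
\[
\mu_N(0<v\le1/100)\le CN^4d^{-1}e^{-\theta/100}\;.
\]
From any configuration with $v=0$, the set $\{0<v\le1/N\}$ can be reached in at most two jumps, each of rate at least $d$. Indeed, bring one particle to each empty site of $\{1,2\}$, passing through site $3$ if $m=0$. Holding rates are at most $CN^2$, and each configuration has a bounded number of neighbors. By \eqref{stat}, $\mu_N(v=0)\le CN^4d^{-2}\mu_N(0<v\le1/100)$, which completes the proof.
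\end{proof}

\subsection{An open set of counterexamples}

\begin{proof}[Proof of Theorem \ref{topen}]
On $S=\{1,\dots,\kappa\}$, let $\bar r$ equal $2$ along the arrows
\[
1\to2\to3\to1\;,\qquad4\to1,2,3\;,\qquad1\to z\to2,3,4\quad(z\ge5)\;,
\]
and $1$ on all other pairs of distinct sites. For $r$ near $\bar r$, let $(p_1,p_2,p_3)$ be proportional to $(A(2,3),A(3,1),A(1,2))$, with smallest entry $1$. Put $p_x=0$ for $x\ge4$ and $e_x=\sum_yA(x,y)p_y$. Then $e_1=e_2=e_3=0$. At $\bar r$ we have $p_1=p_2=p_3=1$, $e_4=3$, and $e_z=1$ for $z\ge5$. Let $s=2.9$. For all $r$ in a neighborhood of $\bar r$, the chain $Z(\cdot)$ is irreducible and
\[
e_z>0\quad(z\ge5)\;,\qquad e_4>s\max_yA(4,y)>0\;,\qquad p_1+p_2+p_3<s+1/5\;.
\]

Fix such an $r$. For a constant $K\ge3$, define
\[
n=N-\eta_4+K\;,\qquad H=\eta_1^{p_1}\eta_2^{p_2}\eta_3^{p_3}\,n^{-s}\le(N+K)^{1/5}\;.
\]
Suppose that $H(\eta)>0$. Put $t_x=p_x/\eta_x$ for $x\le3$, and $t_x=0$ otherwise. Each factor of $H$ is a convex function of its argument, and a jump changes at most two factors. Bounding them below by their linearizations gives
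\[
\frac{\nabla_{x,y}H}H\ge t_y-t_x-t_xt_y-\frac sn(1+t_y)\one\{x=4\}+\frac sn(1-t_x)\one\{y=4\}\;.
\]
We use this for $\cL^0$. For $\cL^1$ we use the simpler bound $\nabla_{x,y}H/H\ge-t_x-(s/n)\one\{x=4\}$. The result, with $C$ independent of $K$, is
\begin{align*}
\frac{\cL_NH}H&\ge\sum_xe_x\eta_x-\frac{s\eta_4}n\sum_yA(4,y)\eta_y-C-\frac{C\eta_4}K\\
&\ge\eta_4\Big(e_4-s\max_yA(4,y)-\frac CK\Big)-C\;.
\end{align*}
Fix $K$ so large that the last bracket is positive. Since $\cL_NH\ge0$ where $H=0$, we obtain $\cL_NH\ge-CN^{1/5}$ everywhere.

Let $\zeta$ have one particle at each of the sites $1,2$ and $N-2$ particles at site $4$. The jump from $4$ to $3$ shows that $\cL_NH(\zeta)\ge cNd$, so $Nd\,\mu_N(\zeta)\le CN^{1/5}$ by \eqref{stat}. Moreover, $\zeta$ is reached from $\xi_N^4$ by two jumps of rate at least $cNd$, each ending at a configuration with holding rate at most $CN$. Hence
\[
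\mu_N(\xi_N^4)\le Cd^{-2}\mu_N(\zeta)\le CN^{-4/5}d^{-3}\le CN^{-1/20}\;.
\]
By \eqref{trace} and the irreducibility of $Z(\cdot)$, the ratio $\mu_N(\xi_N^4)/\mu_N(\cE_N)$ has a positive limit. Thus $\mu_N(\cE_N)\to0$.
\end{proof}

\section{Inclusion Processes on General Graphs}

We prove the first two parts of Theorem \ref{tgeneral}. The first uses the standard entropy production argument, with \eqref{product} as the reference measure.

\begin{proof}[Proof of part (1) of Theorem \ref{tgeneral}]
We may assume that $Nd\le1$. Then $d/k\le w(k)\le Cd/k$ for $1\le k\le N$. Put $f=\mu_N/\pi$. From $\mu_N[\cL_N\log f]=0$ and $\log t\le2(\sqrt t-1)$, we get
\[
\mathcal D:=\sum_{\eta,\zeta}\pi(\eta)\mathbf r_N(\eta,\zeta)\big(\sqrt{f(\zeta)}-\sqrt{f(\eta)}\big)^2\le\sum_\eta\pi(\eta)\cL_Nf(\eta)\;.
\]
For $\zeta=\sigma^{x,y}\eta$ we have $\pi(\eta)\eta_x(d+\eta_y)=\pi(\zeta)\zeta_y(d+\zeta_x)$. So the right-hand side equals $d\sum_{x,y}r(x,y)\mu_N[\eta_y-\eta_x]$, and $\mathcal D\le CNd$.

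Fix $x,y$ with $r(x,y)>0$, and fix the other occupation numbers so that $\eta_x+\eta_y=n\ge2$. Index this line of configurations by $k=\eta_y$, and put $B=\prod_{z\ne x,y}w(\eta_z)$. Then
\[
\pi_0=\pi_n\ge\frac{Bd}n\;,\qquad\pi_k\le\frac{CBd^2}{k(n-k)}\quad\text{for }0<k<n\;.
\]
The jumps from $x$ to $y$ along this line contribute at least $cBd^2V$ to $\mathcal D$, where $V=\sum_{k<n}(\sqrt{f_{k+1}}-\sqrt{f_k})^2$. By the Cauchy--Schwarz inequality, $f_k\le2f_0+2kV$ and $f_k\le2f_n+2(n-k)V$. Using the first bound for $k\le n/2$ and the second otherwise, we obtain
\[
\sum_{k=1}^{n-1}\pi_kf_k\le Cd(\log N)(\pi_0f_0+\pi_nf_n)+CBd^2V\;.
\]
Summing over the lines gives $\mu_N(\eta_x\eta_y>0)\le Cd\log N+C\mathcal D\le CNd$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{tgeneral}]
By Lemma \ref{lrenewal}, it suffices to show that $\alpha M\le e^{CN}$. Suppose that $r(x,y)>0$, $\eta_x=k$, and $\eta_y\ge1$. The probability that the next $k$ jumps all go from $x$ to $y$, with no ring in the meantime, is at least
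\[
\prod_{j=1}^k\frac{j(k+1-j)}{(CN)^2}=\Big(\frac{k!}{(CN)^k}\Big)^2\ge e^{-2CN}\;.
\]
Call this event a transfer from $x$ to $y$.

Given $\eta\notin\cE_N$, take a shortest path of positive rates joining two distinct occupied sites, and let $(x,y)$ be its first step. If the path has length one, a transfer lowers the number of occupied sites. Otherwise $\eta$ is absorbing for $\cL^0$, and the next ring sends a particle from $x$ to $y$ with probability at least $c/N$. A subsequent transfer leaves as many occupied sites as in $\eta$, and shortens the path. After at most $\kappa^2$ such steps, the process is in $\cE_N$. Hence, from any starting point, $\tau$ precedes ring number $\kappa^2+1$ with probability at least $e^{-CN}$. It follows that $M\le(\kappa^2+1)/\alpha+(1-e^{-CN})M$, as required.
\end{proof}

\section{Metastable Behavior of the Condensate}

\begin{proof}[Proof of Theorem \ref{tmeta}]
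Condensation occurs by Theorem \ref{tmain}, and $d\log N\to0$. By \eqref{trace}, every limit point of $(\mu_N(\xi_N^x))_{x\in S}$ has the form $\sum_i\omega_i'\nu_i$ for a probability vector $\omega'$. Thus $S_\star$ is a union of recurrent classes. Again by \eqref{trace}, the trace on $\cE_N$, accelerated by $1/(Nd)$, converges to $Z(\cdot)$. Since $Z(\cdot)$ does not leave $S_\star$, the trace on $\{\xi_N^y:y\in S_\star\}$ has the same limit, and the probability of visiting the rest of $\cE_N$ before time $T/(Nd)$ tends to zero.

Every excursion from $\cE_N$ starts at a ring, and the expected number of rings before time $T/(Nd)$ is $\Lambda T$. By Lemma \ref{ltube}, the mean time until an excursion either ends or is interrupted by another ring is at most $C(\log N)/N$. The probability of an interruption is at most $Cd\log N$. Hence the expected time spent outside $\cE_N$ before $T/(Nd)$ is at most $C(T+T^2)(\log N)/N=o(1/(Nd))$. This proves part (1).

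Part (2) is immediate if $\ell=1$. Suppose that $Nd\log N\to0$, so that the error in \eqref{trace} is $o(d)$. We test the stationarity of the trace on $\cE_N$ against $h_j$. The terms of order $Nd$ cancel exactly, because $\sum_yb(x,y)\{h_j(y)-h_j(x)\}=0$ for all $x$. Dividing by $d$ and passing to a limit point gives
\[
\sum_i\omega_i'\sum_{x\in S_i}\nu_i(x)\sum_{y:\,A(x,y)=0}r(x,y)\big(h_j(y)-\one\{i=j\}\big)=0\;.
\]
Since $\sum_ih_i=1$, this reads $\sum_{i\ne j}\omega_i'\varrho(i,j)=\omega_j'\sum_{i\ne j}\varrho(j,i)$. Therefore $\omega'=\omega$.
\end{proof}

\section{Appendix}

We state the classical result of Tucker \cite{T} that gives \eqref{tucker}; see also \cite{KWKF}.

\begin{lem}[Tucker's theorem]\label{ltucker}
For every real skew-symmetric matrix $\boldsymbol K$, there is a vector $p$ such that $p\ge0$, $\boldsymbol Kp\ge0$, and $p+\boldsymbol Kp>0$ componentwise.
\end{lem}

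Such a vector is non-zero, so it can be normalized. Since $p\cdot\boldsymbol Kp=0$, exactly one of $p_y$ and $(\boldsymbol Kp)_y$ is positive for each $y$. Taking $\boldsymbol K_{y,x}=A(x,y)$ for $x,y\in R$ yields \eqref{tucker}.

\end{document}
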